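\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tod}{\xrightarrow{\mathrm{d}}}

\begin{document}

\title[Wiener chaos limits on spheres]{Determinantal point processes on spheres: a short proof of the Wiener chaos limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorems of Feng, G\"otze and Yao on the first and second order Wiener chaos limits for multivariate linear statistics of the determinantal point process of spherical harmonics on $S^d$. We first derive a variance bound for multivariate linear statistics from an Efron--Stein inequality, which holds for every projection kernel of finite rank. This bound reduces both limit theorems to the central limit theorem for univariate linear statistics.
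\end{abstract}

\maketitle

\section{Introduction}

Determinantal point processes with projection kernels describe the positions of free fermions: the joint density of the points is the square of a Slater determinant. Feng, G\"otze and Yao \cite{FGY} studied the case where the fermions fill one eigenspace of the Laplacian on a sphere. They showed that sums over $k$-tuples of points have Gaussian fluctuations in general, and chi-squared fluctuations in a degenerate case. In this paper, we will reprove these results by working with the Slater determinant itself.

Let $d\geq 2$, let $dx$ be the surface measure on $S^d$, and let $s_d$ be its total mass. The space $\mathcal H_n$ of spherical harmonics of degree $n$ has dimension
\begin{equation}\label{dim}
k_n\sim 2n^{d-1}/\Gamma(d).
\end{equation}
Let $K_n(x,y)$ be the kernel of the orthogonal projection of $L^2(S^d,dx)$ onto $\mathcal H_n$. The associated determinantal point process $\Phi_n$ consists of $k_n$ points $X_1,\ldots,X_{k_n}$ with joint density $\det(K_n(x_i,x_j))/k_n!$. The multivariate linear statistic of a function $f$ on $(S^d)^k$ is
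\[
L_nf:=\sum_{i_1,\ldots,i_k\ \mathrm{distinct}}f(X_{i_1},\ldots,X_{i_k}).
\]
The margin $f_i(x)$ is the integral of $f$, with respect to surface measure, over all variables but the $i$-th. The margin $f_{i,j}(x,y)$ is the integral over all variables but the $i$-th and the $j$-th. We put
\[
F:=\sum_{i=1}^kf_i,\qquad \omega(x,y):=\frac1{\sin^{d-1}\dist(x,y)},\qquad C_d:=\frac{2^{d-2}\Gamma(d/2)^2}{\pi},
\]
where $\dist$ is the geodesic distance.

The following three theorems are Theorems 1--3 of \cite{FGY}. The first concerns the mean.

\begin{thm}\label{mean}
If $f$ is bounded, then
\begin{equation}\label{eq:mean}
\begin{split}
\E L_nf={}&\Big(\frac{k_n}{s_d}\Big)^k\int_{(S^d)^k}f\,dx_1\cdots dx_k\\
&-\frac{2C_dk_n^{k-1}}{\Gamma(d)s_d^k}\sum_{i<j}\iint f_{i,j}(x,y)\,\omega(x,y)\,dxdy+o(k_n^{k-1}).
\end{split}
\end{equation}
\end{thm}

The second covers the nondegenerate case.

\begin{thm}\label{clt}
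If $f$ is bounded and $F$ is not almost everywhere constant, then
\begin{equation}\label{var1}
\lim_{n\to\infty}\frac{\Var L_nf}{k_n^{2k-1}}=\frac{C_d}{\Gamma(d)s_d^{2k}}\iint(F(x)-F(y))^2\omega(x,y)\,dxdy>0,
\end{equation}
and $(L_nf-\E L_nf)/\sqrt{\Var L_nf}\tod\mathcal N(0,1)$.
\end{thm}

For the degenerate case, let $k\geq2$ and consider two conditions:
\begin{itemize}
\item[(S)] $f$ is symmetric in its $k$ variables;
\item[(D)] $f_{1,2}(x,y)$ is a function of $\dist(x,y)$.
\end{itemize}
They hold, for instance, when $L_nf$ counts the pairs or the triangles of diameter less than a given $\delta$. Define
\begin{equation}\label{hath}
\hat h(x,y):=\int_{S^d}\big(f_{1,2}(x,y)-f_{1,2}(x,z)\big)\,\omega(z,y)\,dz.
\end{equation}
This kernel is bounded, and under (D) it is symmetric (see \eqref{hexp}). Let $z_1,z_2,\ldots$ be the eigenvalues, with multiplicity, of its integral operator on $L^2(S^d,dx)$. The main theorem is the following.

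\begin{thm}\label{clt2}
If $k\geq2$ and $f$ is bounded and satisfies {\rm(S)} and {\rm(D)}, then
\begin{equation}\label{var2}
\lim_{n\to\infty}\frac{\Var L_nf}{k_n^{2k-2}}=\frac{2C_d^2k^2(k-1)^2}{\Gamma(d)^2s_d^{2k}}\iint\hat h(x,y)^2\,dxdy,
\end{equation}
and
\begin{equation}\label{lim2}
\Big(\frac{s_d}{k_n}\Big)^{k}\frac{n^{d-1}}{C_dk(k-1)}\,\big(L_nf-\E L_nf\big)\tod\frac12\sum_{j=1}^\infty z_j(\chi_j-1).
\end{equation}
Here the $\chi_j$ are independent chi-squared variables with one degree of freedom, and the series converges in $L^2$.
\end{thm}

Comparing the orders of magnitude in these statements gives explicit centerings.

\begin{cor}
In Theorem \ref{clt}, $\E L_nf$ may be replaced by the first term of \eqref{eq:mean}. In Theorem \ref{clt2}, it may be replaced by the first two terms.
\end{cor}

In \cite{FGY}, Theorems \ref{clt} and \ref{clt2} are proved by computing the cumulants of all orders. This requires an expansion over connected graphs, a classification of those graphs, estimates for oscillatory integrals along cycles of every length, and Carleman's condition for the limit. That approach also yields the convergence of higher moments, which we do not address.

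Our proof replaces all of these steps by one variance bound. For bounded symmetric $f$ with $f_1=0$, Proposition \ref{key} gives
\begin{equation}\label{intro}
\Var L_nf\leq C\big(k_n^{2k-2}\norm{f_{1,2}}_2^2+k_n^{2k-3}\norm f_\infty^2\big).
\end{equation}
Thus, at the scale of Theorem \ref{clt2}, the statistic depends only on $f_{1,2}$, and it does so continuously in $L^2$. We may therefore replace $f_{1,2}$ by a finite sum of products of spherical harmonics, and $L_nf$ becomes a quadratic form in finitely many univariate statistics. The proof of \eqref{intro} uses no off-diagonal estimate of the kernel. Condition (D) plays no role in it either, so the same argument finds the limit whenever $F$ is constant (Proposition \ref{general}).

Truncating the kernel is the classical route to the chi-squared limit for degenerate U-statistics of i.i.d.\ variables; see \cite[Section 5.5.2]{Se} and \cite[Chapter 11]{J}. Aguirre, Soshnikov and Sumpter \cite{ASS} followed it for pair statistics of circular ensembles, and this is the earlier argument closest to ours. For the unitary ensemble they control the truncation error by an exact computation with correlation functions of order up to four.

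We control that error by an analog of the Efron--Stein inequality \cite{ES}, Lemma \ref{es}. On a finite ground set, this lemma follows from the spectral gap theorem of Anari, Liu, Oveis Gharan and Vinzant \cite[Theorem 1.1]{ALOV}. We give a direct proof on a general space, using the one-particle projections familiar from the mean-field theory of fermions \cite{PP}. For independent variables, iterated Efron--Stein inequalities are studied in \cite{BH}. Lemma \ref{sc} is \cite[Lemma 2]{FGY} and rests, as it does there, on the Riemann--Lebesgue lemma. The Gaussian limit in Lemma \ref{linear} is a case of Soshnikov's theorem \cite{So}. We prove all of these lemmas below, so that only textbook facts are quoted.

\bigskip

\emph{Notation.} Test functions are real and measurable. We write $(N)_r=N(N-1)\cdots(N-r+1)$. The letter $C$ denotes a constant that depends at most on $k$ and $d$ and may change between occurrences. Norms $\norm\cdot_2$ and inner products refer to a probability measure $\mu$ or its powers. On the sphere, $d\mu=dx/s_d$ and $N=k_n$.

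\section{A variance bound for multivariate linear statistics}\label{sec:var}

In this section $(\mathcal X,\mu)$ is any probability space. Let $e_1,\ldots,e_N$ be bounded real orthonormal functions with span $H$, and set
\[
\Psi(x_1,\ldots,x_N):=\frac{1}{\sqrt{N!}}\det\big(e_i(x_j)\big),\qquad K(x,y):=\sum_{i=1}^Ne_i(x)e_i(y).
\]
Up to sign, $\Psi$ does not depend on the orthonormal basis of $H$. The \emph{ensemble of $H$} is the exchangeable random vector $(X_1,\ldots,X_N)$ with density $\Psi^2$ with respect to $\mu^N$. Its first $r$ coordinates have density
\begin{equation}\label{pr}
p_r(x_1,\ldots,x_r)=\frac1{(N)_r}\det\big(K(x_i,x_j)\big)_{i,j\leq r}.
\end{equation}

We start with the Efron--Stein inequality.

\begin{lem}\label{es}
Let $G$ be a bounded symmetric function of $X_1,\ldots,X_N$, and let $G'$ be a bounded function of $X_2,\ldots,X_N$. Then
\[
\Var G\leq N\,\E(G-G')^2.
\]
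\end{lem}

\begin{proof}
On $L^2(\mu^N)$, let $\Pi_i$ be the orthogonal projection onto $H$ acting in the $i$-th variable. The $\Pi_i$ commute, so their product $\Pi$ is the projection onto $H^{\otimes N}$, and $I-\Pi\leq\sum_i(I-\Pi_i)$.

The function $G\Psi$ is antisymmetric, hence so is $\Pi(G\Psi)$. Since $\dim H=N$, every antisymmetric element of $H^{\otimes N}$ is a multiple of $\Psi$. Therefore $\Pi(G\Psi)=\langle G\Psi,\Psi\rangle\Psi=(\E G)\Psi$, and
\[
\Var G=\norm{(I-\Pi)(G\Psi)}_2^2\leq\sum_{i=1}^N\norm{(I-\Pi_i)(G\Psi)}_2^2=N\norm{(I-\Pi_1)(G\Psi)}_2^2.
\]
As a function of $x_1$, the product $G'\Psi$ lies in $H$, so $(I-\Pi_1)(G'\Psi)=0$. The last expression is thus at most $N\norm{(G-G')\Psi}_2^2=N\,\E(G-G')^2$.
\end{proof}

The lemma can be iterated because of the following well-known fact (see \cite{ST}): given $X_1=x_1,\ldots,X_r=x_r$, the remaining points form the ensemble of
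\[
H':=\{e\in H:e(x_1)=\cdots=e(x_r)=0\}.
\]
Indeed, the first $r$ columns of $(e_i(x_j))$ are almost surely linearly independent, so $\dim H'=N-r$. Choose an orthonormal basis of $H$ whose last $N-r$ elements span $H'$. The matrix is then block triangular, and $\Psi(x_1,\ldots,x_r,\cdot)$ is a constant multiple of the Slater determinant of $H'$.

For a function $f$ of $k\leq N$ variables, define the average
\[
Uf:=\frac1{(N)_k}\sum_{i_1,\ldots,i_k\ \mathrm{distinct}}f(X_{i_1},\ldots,X_{i_k}).
\]

\begin{lem}\label{iter}
Let $f$ be bounded and symmetric, let $\mathcal F_r=\sigma(X_1,\ldots,X_r)$, and put $v_r:=\E\big[\E(f(X_1,\ldots,X_k)\mid\mathcal F_r)^2\big]$. Then
\[
\Var Uf\leq\sum_{r=1}^k\frac{(k)_r^2}{(N)_r}\,v_r.
\]
\end{lem}

\begin{proof}
For $0\leq r\leq k$, let $U_r$ be the average of $f(X_1,\ldots,X_r,X_{i_{r+1}},\ldots,X_{i_k})$ over distinct indices $i_{r+1},\ldots,i_k>r$, and let $w_r:=\E\Var(U_r\mid\mathcal F_r)$. Then $w_0=\Var Uf$ and $w_k=0$. By exchangeability, $\E U_r^2=v_r+w_r$.

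For $r<k$, the terms of $U_r$ that involve $X_{r+1}$ add up to $\frac{k-r}{N-r}U_{r+1}$. Condition on $\mathcal F_r$ and apply Lemma \ref{es} to the remaining $N-r$ points, with $G=U_r$ and $G'$ the sum of the other terms. Taking expectations gives
\[
w_r\leq\frac{(k-r)^2}{N-r}\,\E U_{r+1}^2=\frac{(k-r)^2}{N-r}\,(v_{r+1}+w_{r+1}).
\]
The lemma follows by using this for $r=0,\ldots,k-1$.
\end{proof}

When the kernel is constant on the diagonal, any $k$ points are nearly independent, and the $v_r$ are easy to estimate.

\begin{prop}\label{key}
Suppose that $K(x,x)=N$ for all $x$, and let $2\leq k\leq N$. Let $f$ be a bounded symmetric function of $k$ variables and $g(x,y):=\int f(x,y,\cdot)\,d\mu^{k-2}$. If $\int g(x,y)\,d\mu(y)=0$ for almost every $x$, then
\[
\Var Uf\leq C\Big(\frac{\norm g_2^2}{N^2}+\frac{\norm f_\infty^2}{N^3}\Big).
\]
\end{prop}

\begin{proof}
By \eqref{pr} and Hadamard's inequality, $p_k\leq N^k/(N)_k\leq1+C/N$. Since $p_1=1$, the function $p_k(x,\cdot)$ is a probability density, and so
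\begin{equation}\label{tv}
\int|p_k(x,\cdot)-1|\,d\mu^{k-1}=2\int(p_k(x,\cdot)-1)_+\,d\mu^{k-1}\leq\frac CN.
\end{equation}
Write $f$ also for $f(X_1,\ldots,X_k)$. By the assumption on $g$,
\[
\E(f\mid X_1=x)=\int f(x,\cdot)\,(p_k(x,\cdot)-1)\,d\mu^{k-1},
\]
so \eqref{tv} gives $v_1\leq C\norm f_\infty^2/N^2$.

Next let $u(X_1,X_2)=\E(f\mid\mathcal F_2)$, with $|u|\leq\norm f_\infty$. Using \eqref{tv} to replace $p_k$ by $1$, and then $2ug-u^2\leq g^2$, we get
\[
v_2=\E(2uf-u^2)\leq\int(2ug-u^2)\,d\mu^2+\frac{C\norm f_\infty^2}N\leq\norm g_2^2+\frac{C\norm f_\infty^2}N.
\]
Finally, $v_r\leq\norm f_\infty^2$ for $r\geq3$. Now apply Lemma \ref{iter}.
\end{proof}

\section{The spectral projection kernel}

We now return to the sphere. Here $\Phi_n$ is the ensemble of $\mathcal H_n\subset L^2(\mu)$, with $K=s_dK_n$ and $L_nf=(N)_k\,Uf$.

\subsection{Preliminaries}

For each $\ell\geq0$, let $\{Y_{\ell m}\}_{m\leq k_\ell}$ be a real basis of $\mathcal H_\ell$, orthonormal in $L^2(\mu)$. Together these form a basis of $L^2(\mu)$. Let $P_\ell$ be the Jacobi polynomial $P_\ell^{(\alpha,\alpha)}$ with $\alpha=(d-2)/2$, normalized by $P_\ell(1)=1$. We use three classical facts.
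\begin{itemize}
\item \emph{The addition formula} \cite[Theorem 2.9]{AH}: $\sum_mY_{\ell m}(x)Y_{\ell m}(y)=k_\ell P_\ell(x\cdot y)$. In particular, $K(x,y)=NP_n(x\cdot y)$ and
\begin{equation}\label{diag}
\int K(x,y)^2\,d\mu(y)=K(x,x)=N.
\end{equation}
\item \emph{The Funk--Hecke theorem} \cite[Chapter 2]{AH}: an integral operator whose kernel is integrable and depends only on $\dist(x,y)$ acts on each $\mathcal H_\ell$ as a scalar.
\item \emph{Darboux's formula} \cite[Theorem 8.21.8]{Sz}: uniformly on compact subsets of $(0,\pi)$,
\begin{equation}\label{darboux}
(n\sin\theta)^{\frac{d-1}2}P_n(\cos\theta)=\sqrt{2C_d}\,\cos\Big(\big(n+\tfrac{d-1}2\big)\theta-\tfrac{(d-1)\pi}4\Big)+o(1).
\end{equation}
\end{itemize}

By polar coordinates and the duplication formula for $\Gamma$,
\begin{equation}\label{gamma}
\gamma_d:=\int_{S^d}\omega(x,y)\,dy=\pi s_{d-1}=\frac{s_d\Gamma(d)}{2C_d}.
\end{equation}
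The limiting covariance of univariate statistics will be the operator
\[
B\phi(x):=\frac1{\gamma_d}\int_{S^d}(\phi(x)-\phi(y))\,\omega(x,y)\,dy.
\]
It is the identity minus a symmetric Markov operator, and
\begin{equation}\label{form}
\langle\phi,B\phi\rangle=\frac1{2s_d\gamma_d}\iint(\phi(x)-\phi(y))^2\omega(x,y)\,dxdy.
\end{equation}
By the Funk--Hecke theorem, $B$ acts on $\mathcal H_\ell$ as a scalar $\beta_\ell\in[0,2]$.

\subsection{An integral limit}

The next lemma is the only place where the asymptotics of $P_n$ are needed.

\begin{lem}\label{sc}
For every bounded function $u(x,y)$,
\[
\lim_{n\to\infty}\frac1N\int uK^2\,d\mu^2=\frac1{s_d\gamma_d}\iint u(x,y)\,\omega(x,y)\,dxdy.
\]
\end{lem}

\begin{proof}
Let $\bar u(\theta)$ be the mean of $u$ over the pairs of points at distance $\theta$. In polar coordinates, the claim reads $\int_0^\pi\bar uq_n\,d\theta\to\frac1\pi\int_0^\pi\bar u\,d\theta$, where
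\[
q_n(\theta):=\frac{s_{d-1}}{s_d}\,NP_n(\cos\theta)^2\sin^{d-1}\theta
\]
is a probability density by \eqref{diag}. On $J=[\epsilon,\pi-\epsilon]$, formulas \eqref{dim}, \eqref{darboux} and \eqref{gamma} give, uniformly,
\[
q_n(\theta)=\frac1\pi+\frac1\pi\cos\Big((2n+d-1)\theta-\tfrac{(d-1)\pi}2\Big)+o(1).
\]
Hence $\int_J\bar uq_n\to\frac1\pi\int_J\bar u$ by the Riemann--Lebesgue lemma. The case $\bar u=1$ shows that the mass of $q_n$ outside $J$ tends to $2\epsilon/\pi$. Let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{mean}}

This section is not used in the proofs of Theorems \ref{clt} and \ref{clt2}. By \eqref{pr}, $\E L_nf=\int f\det(K(x_i,x_j))\,d\mu^k$. We expand the determinant over permutations.

The operator $T$ with kernel $|K(x,y)|$ has Hilbert--Schmidt norm $\sqrt N$ by \eqref{diag}. So for $r\geq2$,
\[
\int|K(x_1,x_2)K(x_2,x_3)\cdots K(x_r,x_1)|\,d\mu^r=\tr T^r\leq N^{r/2}.
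\]
A permutation that moves $a$ indices therefore contributes at most $\norm f_\infty N^{k-a/2}$ in absolute value, which is $o(N^{k-1})$ for $a\geq3$. The identity gives the first term of \eqref{eq:mean}. The transposition $(i\,j)$ gives $-(N/s_d)^{k-2}\int f_{i,j}K^2\,d\mu^2$, and Lemma \ref{sc} with \eqref{gamma} turns these contributions into the second term. \qed

\section{Proof of Theorem \ref{clt}}

\subsection{Univariate case}

For a bounded function $\phi$ on $S^d$ with $\int\phi\,d\mu=0$, set $\xi_n(\phi):=N^{-1/2}L_n\phi$. This variable has mean zero.

\begin{lem}\label{linear}
The variable $\xi_n(\phi)$ converges to $\mathcal N(0,\langle\phi,B\phi\rangle)$ in distribution and with all moments.
\end{lem}

\begin{proof}
By \eqref{pr}, \eqref{diag}, Lemma \ref{sc} and \eqref{form},
\begin{equation}\label{linvar}
\frac{\Var L_n\phi}N=\frac1{2N}\int(\phi(x)-\phi(y))^2K(x,y)^2\,d\mu^2\longrightarrow\langle\phi,B\phi\rangle.
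\end{equation}
For complex $z$, Andr\'eief's identity gives
\[
\E e^{zL_n\phi}=\det(I+A_z),\qquad A_z:=\Big(\int(e^{z\phi}-1)\,Y_{ni}Y_{nj}\,d\mu\Big)_{i,j\leq N}.
\]
The matrix $A_z$ is a compression of the multiplication by $e^{z\phi}-1$. Its operator norm is thus at most $1/2$ on a disc $|z|\leq\delta$, with $\delta$ independent of $n$. On this disc, $\log\E e^{zL_n\phi}=\tr\log(I+A_z)$ is holomorphic and bounded by $N\log2$. By Cauchy's estimates,
\[
\log\E e^{zL_n\phi}=\frac{z^2}2\Var L_n\phi+O(N|z|^3)\qquad(|z|\leq\delta/2).
\]
Taking $z=t/\sqrt N$, we obtain $\E e^{t\xi_n(\phi)}\to e^{t^2\langle\phi,B\phi\rangle/2}$ for every real $t$, which proves the lemma.
\end{proof}

\subsection{Multivariate case}

Symmetrizing $f$ changes neither $L_nf$ nor $F$, and adding a constant to $f$ only adds constants to them. So we may assume that $f$ is symmetric with integral zero. Put
\[
\phi(x):=\int f(x,\cdot)\,d\mu^{k-1}=\frac{F(x)}{ks_d^{k-1}},\qquad\tilde f:=f-\sum_{i=1}^k\phi(x_i).
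\]
If $k=1$, then $\tilde f=0$. Otherwise $\tilde f$ satisfies the assumptions of Proposition \ref{key}, so $\Var U\tilde f=O(N^{-2})$. Since $Uf=\frac kNL_n\phi+U\tilde f$, it follows that
\[
\sqrt N\,(Uf-\E Uf)-k\,\xi_n(\phi)\longrightarrow0\quad\text{in }L^2.
\]
By Lemma \ref{linear}, $(L_nf-\E L_nf)/N^{k-1/2}$ converges, in distribution and with its variance, to a centered Gaussian of variance $k^2\langle\phi,B\phi\rangle=s_d^{2-2k}\langle F,BF\rangle$. By \eqref{form} and \eqref{gamma}, this is the constant in \eqref{var1}. It is positive because $\omega\geq1$ and $F$ is not almost everywhere constant. \qed

\section{Proof of Theorem \ref{clt2}}

Adding a constant to $f$ changes neither $L_nf-\E L_nf$ nor $\hat h$, so we assume that $f$ has integral zero. Let
\[
g(x,y):=\int f(x,y,\cdot)\,d\mu^{k-2}=s_d^{2-k}f_{1,2}(x,y).
\]
By (D), $\int g(x,y)\,d\mu(y)$ does not depend on $x$, and hence vanishes. The Funk--Hecke theorem then gives an expansion in $L^2(\mu^2)$ with no constant term:
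\begin{equation}\label{gexp}
g(x,y)=\sum_{\ell\geq1}\lambda_\ell\sum_mY_{\ell m}(x)Y_{\ell m}(y),\qquad\sum_{\ell\geq1}k_\ell\lambda_\ell^2=\norm g_2^2<\infty.
\end{equation}
We will find the limit of
\[
Z_n:=(N-1)\binom k2^{-1}(Uf-\E Uf).
\]

\subsection{Reduction to a finite quadratic form}\label{sec:trunc}

Let $g^M$ be the part of \eqref{gexp} with $\ell\leq M$, and let $f^M:=\sum_{i<j}g^M(x_i,x_j)$. Define $Z_n^M$ like $Z_n$, with $f^M$ in place of $f$.

The integral of $g^M$ in either variable is zero. So integrating $f-f^M$ over its last $k-2$ variables gives $g-g^M$, and Proposition \ref{key} applies to $f-f^M$. For each fixed $M$, it yields
\begin{equation}\label{approx}
\limsup_{n\to\infty}\E(Z_n-Z_n^M)^2\leq C\norm{g-g^M}_2^2.
\end{equation}

On the other hand, $Uf^M=\binom k2L_ng^M/(N)_2$, and
\begin{equation}\label{square}
L_ng^M=\sum_{1\leq\ell\leq M}\lambda_\ell\sum_m(L_nY_{\ell m})^2-\sum_{i=1}^Ng^M(X_i,X_i).
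\end{equation}
The last sum is deterministic by the addition formula. Therefore
\[
Z_n^M=\sum_{1\leq\ell\leq M}\lambda_\ell\sum_m\big(\xi_n(Y_{\ell m})^2-\E\,\xi_n(Y_{\ell m})^2\big).
\]

\subsection{Passage to the limit}\label{sec:limit}

Let $\zeta_{\ell m}$ be independent standard Gaussian variables. Apply Lemma \ref{linear} to linear combinations of the $Y_{\ell m}$, which are orthonormal eigenfunctions of $B$. By the Cram\'er--Wold theorem, any finite family of the $\xi_n(Y_{\ell m})$ converges jointly to the corresponding $\sqrt{\beta_\ell}\,\zeta_{\ell m}$, and all moments stay bounded. Hence $Z_n^M$ converges, in distribution and with its second moment, to
\[
Z^M:=\sum_{1\leq\ell\leq M}\lambda_\ell\beta_\ell\sum_m(\zeta_{\ell m}^2-1).
\]
As $M\to\infty$, the variables $Z^M$ converge in $L^2$ to a limit $Z$, by \eqref{gexp} and $0\leq\beta_\ell\leq2$. At the same time, the right side of \eqref{approx} tends to zero. Both $\E e^{\mathrm itV}$ and $(\E V^2)^{1/2}$ are Lipschitz functions of $V\in L^2$. Letting first $n\to\infty$ and then $M\to\infty$, we conclude that
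\begin{equation}\label{Z}
Z_n\tod Z\qquad\text{and}\qquad\E Z_n^2\to\E Z^2.
\end{equation}

It remains to match the constants. By \eqref{hath}, $\hat h$ is $\gamma_ds_d^{k-2}$ times the result of applying $B$ to $g$ in the second variable. So, in $L^2$,
\begin{equation}\label{hexp}
\hat h(x,y)=\gamma_ds_d^{k-2}\sum_{\ell\geq1}\lambda_\ell\beta_\ell\sum_mY_{\ell m}(x)Y_{\ell m}(y).
\end{equation}
The functions $Y_{\ell m}/\sqrt{s_d}$ are orthonormal for $dx$. Thus, apart from zeros, the $z_j$ are the numbers $\gamma_ds_d^{k-1}\lambda_\ell\beta_\ell$, each repeated $k_\ell$ times, and $\gamma_ds_d^{k-1}Z$ has the law of $\sum_jz_j(\chi_j-1)$.

The left side of \eqref{lim2} equals $a_nZ_n$, where, by \eqref{dim} and \eqref{gamma},
\[
a_n=\frac{(N)_k}{N^k}\cdot\frac{s_d^k\,n^{d-1}}{2C_d(N-1)}\longrightarrow\frac{s_d^k\,\Gamma(d)}{4C_d}=\frac{\gamma_ds_d^{k-1}}2.
\]
Now \eqref{Z} gives \eqref{lim2}. It also gives $\E(a_nZ_n)^2\to\frac12\sum_jz_j^2=\frac12\iint\hat h^2\,dxdy$, which is \eqref{var2} in view of \eqref{dim}. This completes the proof of Theorem \ref{clt2}. \qed

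\subsection{Removing the distance condition}

As a by-product, the argument covers every test function left out by Theorem \ref{clt}. Recall that (S) can always be arranged by symmetrization.

\begin{prop}\label{general}
Let $k\geq2$, and let $f$ be bounded and symmetric with $F$ almost everywhere constant. Let $A$ be the integral operator on $L^2(S^d,dx)$ with kernel $f_{1,2}$, and let $z_j$ be the eigenvalues of $\gamma_dB^{1/2}AB^{1/2}$. Then \eqref{lim2} holds, and so does \eqref{var2} with $\sum_jz_j^2$ in place of $\iint\hat h^2$.
\end{prop}

\begin{proof}
Since $B1=0$, we may again assume that $f$ has integral zero. List the $Y_{\ell m}$ with $\ell\geq1$ as $Y_1,Y_2,\ldots$, with $BY_i=b_iY_i$. As $F=0$ almost everywhere, we have $g(x,y)=\sum_{i,j}g_{ij}Y_i(x)Y_j(y)$ in $L^2(\mu^2)$. Let $g^M$ be the part with $i,j\leq M$. Then \eqref{approx} holds as before.

In \eqref{square}, the first sum becomes $\sum_{i,j\leq M}g_{ij}(L_nY_i)(L_nY_j)$. The second sum is now random, but its variance is $O(N)$ by \eqref{linvar}, so its contribution to $Z_n^M$ tends to zero in $L^2$. The argument of Section \ref{sec:limit} therefore gives \eqref{Z} with
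\[
Z=\sum_{i,j}c_{ij}(\zeta_i\zeta_j-\delta_{ij}),\qquad c_{ij}:=\sqrt{b_ib_j}\,g_{ij}.
\]
The symmetric matrix $(c_{ij})$ represents $s_d^{1-k}B^{1/2}AB^{1/2}$ on the functions of mean zero. The map $(c_{ij})\mapsto Z$ is linear, satisfies $\E Z^2=2\sum c_{ij}^2$, and sends the projection onto a unit vector $v$ to $(\sum_iv_i\zeta_i)^2-1$. Diagonalizing $(c_{ij})$ thus shows that $\gamma_ds_d^{k-1}Z$ has the law of $\sum_jz_j(\chi_j-1)$. The normalization is unchanged.
\end{proof}

\end{document}
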